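# Twisted Brascamp–Lieb inequalities for differential forms and a sharp spectral gap on p-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Peutrec proved Brascamp–Lieb inequalities for differential forms on weighted manifolds with boundary, assuming that the weighted Weitzenböck curvature is positive. We strengthen all four parts of his theorem. The new inequalities involve a dimension parameter and free auxiliary functions, and they do not require positive curvature. An optimal choice of these functions gives the sharp lower bound for the spectral gap on exact $p$-forms of a $p$-convex domain in terms of curvature, dimension and circumradius. For example, on a $p$-convex domain contained in a Euclidean ball of radius $R$, with any log-concave weight, the gap is at least the first Dirichlet eigenvalue of the $p$-dimensional ball of radius $R$. This is optimal in every dimension and degree.

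## 1. Introduction

### 1.1 Notation

Let $(M,g)$ be a compact connected oriented Riemannian $n$-manifold with smooth, possibly empty, boundary and outer unit normal $\nu$. Fix $1\le p\le n$ and $V\in C^\infty(M)$, and put
$$d\mu=e^{-V}d\mathrm{vol},\qquad \delta=d^*+\iota_{\nabla V},\qquad L=d\delta+\delta d .$$
All integrals over $M$ and $\partial M$ carry the weight $e^{-V}$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$.

A symmetric 2-tensor $A$ acts on $p$-forms by
$$\langle A^{(p)}\omega,\omega\rangle=\sum_{i,j}A_{ij}\langle\iota_{e_i}\omega,\iota_{e_j}\omega\rangle ,$$
where $(e_i)$ is orthonormal. The map $A\mapsto A^{(p)}$ is monotone, and the eigenvalues of $A^{(p)}$ are the sums of $p$ eigenvalues of $A$. Let $W$ be the Weitzenböck curvature on $p$-forms, and set
$$\mathcal R_N=W+\Big(\operatorname{Hess}V-\frac{dV\otimes dV}{N-n}\Big)^{(p)} .$$
The term $dV\otimes dV/(N-n)$ is omitted if $N=\infty$ or $N=n$. The value $N=n$ is allowed only for constant $V$.

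Let $\mathcal E^q_{\mathbf n}$ and $\mathcal E^q_{\mathbf t}$ be the spaces of $q$-forms of class $H^1$ satisfying, respectively, $\iota_\nu\omega=0$ and $\nu^\flat\wedge\omega=0$ on $\partial M$. Let $S=\nabla\nu$ on $T\partial M$, extended by $S\nu=0$. Define
$$K_{\mathbf n}=S^{(p)},\qquad K_{\mathbf t}=\operatorname{tr}S-S^{(p)}-\partial_\nu V,$$
as quadratic forms on the $p$-covectors that satisfy the corresponding boundary condition. We call $M$ *$p$-convex* if $K_{\mathbf n}\ge0$, that is, if every sum of $p$ principal curvatures is nonnegative. Convex domains are $p$-convex for all $p$.

For $\mathbf b\in\{\mathbf n,\mathbf t\}$, let $P$ and $Q$ be the orthogonal projections onto $\delta\mathcal E^p_{\mathbf b}$ and $d\mathcal E^p_{\mathbf b}$, and let $\pi$ be the projection onto $\ker L$. If $\alpha\in\mathcal E^{p-1}_{\mathbf b}$ and $\delta\alpha=0$, then $P\alpha=\alpha-\pi\alpha$. If $\alpha\in\mathcal E^{p+1}_{\mathbf b}$ and $d\alpha=0$, then $Q\alpha=\alpha-\pi\alpha$.

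Finally, $\lambda_p$ is the least eigenvalue of $L$ on exact $p$-forms with the absolute boundary condition $\mathbf b=\mathbf n$. It is the best constant in $\lambda_p\|P\alpha\|^2\le\|d\alpha\|^2$.

### 1.2 Previous results

Le Peutrec's main theorem [LP, Theorem 1.2] says that if $\mathcal R_\infty>0$ and $K_{\mathbf b}\ge0$, then
$$\|P\alpha\|^2\le\int_M\langle\mathcal R_\infty^{-1}d\alpha,d\alpha\rangle,\qquad \|Q\alpha\|^2\le\int_M\langle\mathcal R_\infty^{-1}\delta\alpha,\delta\alpha\rangle \tag{1}$$
for $\alpha\in\mathcal E_{\mathbf b}^{p-1}$ and $\alpha\in\mathcal E_{\mathbf b}^{p+1}$ respectively.

For $p=1$ much more is known. Kolesnikov and Milman [KM] proved the dimensional form of the first inequality. Payne–Weinberger [PW], Kröger [Kr] and Bakry–Qian [BQ] found the sharp lower bounds for $\lambda_1$ in terms of curvature, dimension and diameter.

For general $p$, the closest results I know are these.

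* The Gallot–Meyer estimate [GM] bounds $\lambda_p$ below under positive curvature. Branding and Habib [BH] treat closed weighted manifolds, and Chow, Koh and Wu [CKW] treat a weaker curvature condition and rigidity. The Gallot–Meyer bound does not involve the size of $M$ and gives nothing at zero curvature.
* Guerini and Savo [GS] gave diameter bounds for convex Euclidean domains. Savo [Sa] showed that $\lambda_p$ is comparable to the inverse square of the $p$-th axis of the John ellipsoid, with constants depending on $n$ and $p$.
* Ji, Liu and Yu [JLY, Theorem 4.1] proved a Donnelly–Fefferman type estimate on $p$-convex domains in $\mathbb R^n$. It allows $\frac14(\operatorname{Hess}\psi)^{(p)}$ in place of $\mathcal R_\infty$ in the first inequality of (1), if $V$ and $-e^{-\psi}$ are $p$-plurisubharmonic. With $\psi=p|x|^2/(2R^2)$ it gives $\lambda_p\ge p^2/(4R^2)$ for domains in a ball of radius $R$.
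* Reilly formulas for forms, with and without weights, appear in [RS, X, EM, CHS].

### 1.3 New results

Write $\mathbf 1_{\mathbf t}=1$ if $\mathbf b=\mathbf t$ and $\mathbf 1_{\mathbf t}=0$ otherwise. For $N\in(-\infty,p-1)\cup[n,\infty]$ put
$$a=\frac{N-p}{N-p+1}\qquad(a=1\text{ if }N=\infty).$$

**Theorem A.** *Let $\sigma\ge0$ be a smooth function on $M$ with $\sigma K_{\mathbf b}+\mathbf 1_{\mathbf t}\,\partial_\nu\sigma\ge0$ on $\partial M$.*

*(i) Let $N\in(-\infty,p-1)\cup[n,\infty]$. Let $w>0$ be a smooth function and $Z$ a smooth 1-form such that*
$$\rho:=w^2-a\sigma\ge0,\qquad \rho Z=w\,dw-d\sigma. \tag{2}$$
*Suppose that*
$$B:=w^{-2}\Big[\sigma\mathcal R_N+\big(dw\otimes dw-\operatorname{Hess}\sigma-\rho\,Z\otimes Z\big)^{(p)}\Big]$$
*is positive definite on $M$. Then, for all $\alpha\in\mathcal E^{p-1}_{\mathbf b}$,*
$$\|P\alpha\|^2\le\int_M\langle B^{-1}d\alpha,d\alpha\rangle. \tag{3}$$

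*(ii) Let $p<n$ and $\sigma\le1$. Suppose that $C:=\sigma\mathcal R_{p-1}-(\operatorname{Hess}\sigma)^{(p)}$ is positive definite on $M$. Then, for all $\alpha\in\mathcal E^{p+1}_{\mathbf b}$,*
$$\|Q\alpha\|^2\le\frac p{p+1}\int_M\langle C^{-1}\delta\alpha,\delta\alpha\rangle .$$

Suppose $K_{\mathbf b}\ge 0$. Take $w=1$, $\sigma=1/a$, $Z=0$ in (i), for $N\ne p$, and take $\sigma=1$ in (ii). Whenever the curvature term is positive definite, we get
$$\|P\alpha\|^2\le\frac{N-p}{N-p+1}\int_M\langle\mathcal R_N^{-1}d\alpha,d\alpha\rangle,\qquad \|Q\alpha\|^2\le\frac p{p+1}\int_M\langle\mathcal R_{p-1}^{-1}\delta\alpha,\delta\alpha\rangle. \tag{4}$$
The first inequality of (1) is the case $N=\infty$. Since $\mathcal R_{p-1}\ge\mathcal R_\infty$, the second inequality of (1) is improved by the factor $p/(p+1)$, under a weaker hypothesis. This factor is optimal. The first factor is optimal for $N\le-1$ and for $N\ge n$ (Section 5).

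The main gain comes from nonconstant $w$ and $\sigma$. For example, let $M$ be $p$-convex and $\mathbf b=\mathbf n$. The choice $N=\infty$, $\sigma=w^2/2$, $Z=0$ gives (3) with
$$B=\frac12\mathcal R_\infty-\frac{(\operatorname{Hess}w)^{(p)}}{w}, \tag{5}$$
for every $w>0$ that makes this positive definite.

For the next theorem let $N\in(-\infty,p-2]\cup[n,\infty]$, so that $0\le a\le2$. Let $\kappa\in\mathbb R$ and $k=(1-a)\kappa$. Define functions $s,c,t$ by
$$s''+ks=0,\quad s(0)=0,\quad s'(0)=1,\qquad c=s',\qquad t=s/c .$$
Let $R>0$, with $R<\pi/(2\sqrt k)$ if $k>0$. Let $\Lambda(R)>0$ be the least eigenvalue of
$$w''+\Big(\frac{p-1}{t}-(\kappa+k)t\Big)w'+\Lambda w=0,\qquad w'(0)=0,\quad w(R)=0. \tag{6}$$

**Theorem B.** *Let $M$ be a $p$-convex domain in a Riemannian $n$-manifold. Suppose that $M$ lies in a closed geodesic ball $\bar{\mathbb B}(o,R)$, where $R<\operatorname{inj}(o)$, on which the sectional curvature is at most $k$. If $\mathcal R_N\ge ap\kappa$ on $M$, then*
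$$\lambda_p\ \ge\ p\kappa+\Lambda(R)\ >\ 0. \tag{7}$$
*If moreover $\kappa\ge0$, then (3) holds for $\mathbf b=\mathbf n$ with*
$$B=p\kappa+\Lambda(R)+\tfrac12(\mathcal R_N-ap\kappa).$$
*For every admissible $n,p,N,\kappa,R$, the bound (7) is optimal, even among convex domains in the space form of curvature $k$.*

For $\kappa>0$, the curvature-only inequality (4) gives just $\lambda_p\ge p\kappa$. Theorem B determines the best term that can be added, and it also covers $\kappa\le0$. Two basic cases are:

* domains in $\mathbb R^n$ with $(\operatorname{Hess}V)^{(p)}\ge p\kappa$, where $N=\infty$;
* unweighted domains in a space form of curvature $k$, where $N=n$ and $\kappa=(n-p+1)k$.

Let $\gamma_q=j_{q/2-1,1}^2$ be the first Dirichlet eigenvalue of the unit ball of $\mathbb R^q$. Thus $\gamma_1=\pi^2/4$, $\gamma_2=5.78\ldots$ and $\gamma_3=\pi^2$.

**Theorem C.** *Let $M\subset\mathbb R^n$ be a $p$-convex domain, let $(\operatorname{Hess}V)^{(p)}\ge0$, and let $\mathbf b=\mathbf n$. Suppose that $M$ lies within distance $R$ of an affine subspace of dimension $p-q$, where $1\le q\le p$. Then*
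$$\|P\alpha\|^2\le\int_M\Big\langle\Big(\frac12(\operatorname{Hess}V)^{(p)}+\frac{\gamma_q}{R^2}\Big)^{-1}d\alpha,d\alpha\Big\rangle. \tag{8}$$
*In particular $\lambda_p\ge\gamma_q/R^2$. The constant $\gamma_q$ is optimal for all $q\le p\le n$, even for convex $M$ and $V=0$. For $q=p$, the coefficient $\frac12$ in (8) cannot be increased.*

Theorem C has the following consequences.

1. The case $q=p$ replaces the constant $p^2/4$ obtained from [JLY] by the optimal constant $\gamma_p$.
2. If $M$ lies in an ellipsoid with semi-axes $\ell_1\ge\dots\ge\ell_n$, the case $q=1$ gives $\lambda_p\ge\pi^2/(4\ell_p^2)$. This is a bound of Savo's type with an absolute constant. It allows weights and requires only $p$-convexity.
3. For $n=3$ and $V=0$, $\lambda_2$ is the first positive Maxwell eigenvalue of a perfectly conducting cavity. For mean-convex cavities of circumradius $R$ we obtain the sharp bound $j_{0,1}^2/R^2$.
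4. If $D$ is the diameter of $M$, Jung's theorem gives $\lambda_p\ge\frac{2(n+1)}n\gamma_p/D^2$.

**Scope.** For $p=1$ and $N\ge n$, the eigenvalue bound (7) is covered by the classical diameter theorems. For $p=n$ and $V=0$ it is a classical bound for the Dirichlet Laplacian. To my knowledge the sharp bounds are new in all degrees $1<p<n$, already for unweighted convex bodies in $\mathbb R^3$. Sharpness refers to the radius. For the diameter, our examples show that the constant in item 4 is within a factor $2$ of the best one, which we do not determine.

**Sources of the method.** Twisting the Bochner formula is an idea from complex analysis, due to Donnelly–Fefferman and Ohsawa–Takegoshi; see [MV]. The change of weight in Section 3 is in the spirit of Berndtsson–Charpentier [BC]. Choosing the auxiliary functions by an ODE follows the work of Błocki [Bł] and Guan–Zhou [GZ] on optimal $L^2$ extension. The dimension parameter is handled by combining [GM] with [KM].

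## 2. Preliminaries

We use the following known facts. They hold for every smooth weight.

**(F1) Green's formula.** For forms of class $H^1$,
$$(d\alpha,\beta)=(\alpha,\delta\beta)+\int_{\partial M}\langle\alpha,\iota_\nu\beta\rangle .$$
The boundary term vanishes if $\alpha$ and $\beta$ satisfy the same condition $\mathbf b$.

**(F2) Bochner–Reilly formula** ([LP, Theorem 1.1]; see [RS, EM] for this form of $K_{\mathbf b}$). Smooth forms are dense in $\mathcal E^p_{\mathbf b}$, and for $\omega\in\mathcal E^p_{\mathbf b}$,
$$\|d\omega\|^2+\|\delta\omega\|^2=\int_M\big(|\nabla\omega|^2+\langle\mathcal R_\infty\omega,\omega\rangle\big)+\int_{\partial M}\langle K_{\mathbf b}\omega,\omega\rangle .$$

**(F3) Hodge decomposition** ([LP, Propositions 3.2 and 3.3]). The spaces $\ker L$, $d\mathcal E^{q-1}_{\mathbf b}$ and $\delta\mathcal E^{q+1}_{\mathbf b}$ are closed and mutually orthogonal. Every $q$-form $\xi\in L^2$ can be written as $\xi=\pi\xi+d\delta v+\delta dv$, with $dv\in\mathcal E_{\mathbf b}^{q+1}$ and $\delta v\in\mathcal E_{\mathbf b}^{q-1}$. Consequently:

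* every element of $\delta\mathcal E^p_{\mathbf b}$ equals $\delta\omega$ for some $\omega\in\mathcal E^p_{\mathbf b}$ with $d\omega=0$;
* every element of $d\mathcal E^p_{\mathbf b}$ equals $d\omega$ for some $\omega\in\mathcal E^p_{\mathbf b}$ with $\delta\omega=0$.

**(F4) The Gallot–Meyer inequality** [GM]. For every $p$-form, pointwise,
$$|\nabla\omega|^2\ge\frac{|d\omega|^2}{p+1}+\frac{|d^*\omega|^2}{n-p+1}.$$

**(F5) Dodziuk's principle** [Do, Mc]. The absolute boundary condition corresponds to the maximal $L^2$ extension of $d$, so
$$\lambda_p=\inf\frac{\|d\alpha\|^2}{\operatorname{dist}(\alpha,\ker d)^2}.$$
The infimum is over all $(p-1)$-forms $\alpha\in L^2$ with $0\ne d\alpha\in L^2$, with no boundary condition. Hence, if the metric and the density change by factors $1+O(\varepsilon)$, so does $\lambda_p$, uniformly in the domain.

We need a twisted form of (F2). Related identities appear in [X, CHS].

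**Lemma 1.** *For $\sigma\in C^\infty(M)$ and $\omega\in\mathcal E^p_{\mathbf b}$,*
$$\begin{aligned}\int_M\Big(\sigma|d\omega|^2+\sigma|\delta\omega|^2-2\langle\delta\omega,\iota_{\nabla\sigma}\omega\rangle\Big)={}&\int_M\Big(\sigma|\nabla\omega|^2+\big\langle\big(\sigma\mathcal R_\infty-(\operatorname{Hess}\sigma)^{(p)}\big)\omega,\omega\big\rangle\Big)\\&+\int_{\partial M}\big\langle(\sigma K_{\mathbf b}+\mathbf 1_{\mathbf t}\partial_\nu\sigma)\omega,\omega\big\rangle .\end{aligned}$$

*Proof.* By density we may assume that $\omega$ is smooth. Polarize (F2) and apply it to the pair $\omega,\sigma\omega$. Since $\delta(\sigma\omega)=\sigma\delta\omega-\iota_{\nabla\sigma}\omega$, this gives
$$\begin{aligned}&\int_M\Big(\sigma|d\omega|^2+\sigma|\delta\omega|^2+\langle d\omega,d\sigma\wedge\omega\rangle-\langle\delta\omega,\iota_{\nabla\sigma}\omega\rangle\Big)\\&\qquad=\int_M\Big(\sigma|\nabla\omega|^2+\langle\nabla_{\nabla\sigma}\omega,\omega\rangle+\sigma\langle\mathcal R_\infty\omega,\omega\rangle\Big)+\int_{\partial M}\sigma\langle K_{\mathbf b}\omega,\omega\rangle .\end{aligned}$$
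Cartan's formula reads $d\iota_{\nabla\sigma}+\iota_{\nabla\sigma}d=\nabla_{\nabla\sigma}+(\operatorname{Hess}\sigma)^{(p)}$. Together with (F1) it yields
$$\begin{aligned}\int_M\langle\nabla_{\nabla\sigma}\omega,\omega\rangle={}&\int_M\Big(\langle\iota_{\nabla\sigma}\omega,\delta\omega\rangle+\langle d\omega,d\sigma\wedge\omega\rangle-\langle(\operatorname{Hess}\sigma)^{(p)}\omega,\omega\rangle\Big)\\&+\int_{\partial M}\langle\iota_{\nabla\sigma}\omega,\iota_\nu\omega\rangle .\end{aligned}$$
The last integrand vanishes if $\mathbf b=\mathbf n$. If $\mathbf b=\mathbf t$, then $\omega=\nu^\flat\wedge\iota_\nu\omega$ on $\partial M$, so it equals $\partial_\nu\sigma\,|\omega|^2$. Substituting the second identity into the first proves the lemma. ∎

## 3. Proof of Theorem A

### Part (i)

**Step 1: closed forms.** Let $\omega\in\mathcal E^p_{\mathbf b}$ with $d\omega=0$. We claim that
$$|\nabla\omega|^2+\langle\mathcal R_\infty\omega,\omega\rangle\ge(1-a)|\delta\omega|^2+\langle\mathcal R_N\omega,\omega\rangle. \tag{9}$$
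This is trivial for $N=\infty$, and it is (F4) for $N=n$. Otherwise put $m_1=n-p+1>0$ and $m_2=N-n$. The assumption on $N$ gives $m_2(m_1+m_2)>0$, so
$$\frac{|u|^2}{m_1}+\frac{|v|^2}{m_2}-\frac{|u+v|^2}{m_1+m_2}=\frac{|m_2u-m_1v|^2}{m_1m_2(m_1+m_2)}\ge0 .$$
Take $u=d^*\omega$ and $v=\iota_{\nabla V}\omega$. Since $1/(m_1+m_2)=1-a$, (9) follows from (F4).

Lemma 1, (9) and the boundary hypothesis give
$$\int_M\Big(a\sigma|\delta\omega|^2-2\langle\delta\omega,\iota_{\nabla\sigma}\omega\rangle\Big)\ge\int_M\big\langle\big(\sigma\mathcal R_N-(\operatorname{Hess}\sigma)^{(p)}\big)\omega,\omega\big\rangle. \tag{10}$$
Identify $Z$ with its dual vector field. We have $\delta(w\omega)=w\delta\omega-\iota_{\nabla w}\omega$. Expanding both sides and using (2), we obtain the pointwise identity
$$|\delta(w\omega)|^2=a\sigma|\delta\omega|^2-2\langle\delta\omega,\iota_{\nabla\sigma}\omega\rangle+|\iota_{\nabla w}\omega|^2-\rho|\iota_Z\omega|^2+\rho|\delta\omega-\iota_Z\omega|^2 .$$
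Drop the last term, which is nonnegative, integrate, and apply (10). The result is
$$\|\delta(w\omega)\|^2\ge\int_M\langle B\,w\omega,w\omega\rangle. \tag{11}$$

**Step 2: change of weight.** Let $\alpha\in\mathcal E_{\mathbf b}^{p-1}$, and write $P\alpha=\delta\eta$ with $\eta\in\mathcal E^p_{\mathbf b}$. The codifferential of the measure $w\,d\mu$ is $\tilde\delta=w^{-1}\circ\delta\circ w$. Therefore
$$w^{-1}P\alpha=\tilde\delta(\eta/w)\in\tilde\delta\mathcal E^p_{\mathbf b}.$$
By (F3) for the weight $V-\log w$, there is a closed $\omega\in\mathcal E^p_{\mathbf b}$ with $w^{-1}P\alpha=\tilde\delta\omega$. In other words, $P\alpha=\delta(w\omega)$.

**Step 3: duality.** By (F1), the Cauchy–Schwarz inequality and (11),
$$\|P\alpha\|^2=(\alpha,\delta(w\omega))=(d\alpha,w\omega)\le\Big(\int_M\langle B^{-1}d\alpha,d\alpha\rangle\Big)^{1/2}\|P\alpha\| .$$
This proves (3).

### Part (ii)

By (F3), $Q\alpha=d\omega$ with $\omega\in\mathcal E^p_{\mathbf b}$ and $\delta\omega=0$. Then $d^*\omega=-\iota_{\nabla V}\omega$, so (F4) gives
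$$|\nabla\omega|^2+\langle\mathcal R_\infty\omega,\omega\rangle\ge\frac{|d\omega|^2}{p+1}+\langle\mathcal R_{p-1}\omega,\omega\rangle .$$
By Lemma 1 and $0\le\sigma\le1$,
$$\int_M\langle C\omega,\omega\rangle\le\frac p{p+1}\int_M\sigma|d\omega|^2\le\frac p{p+1}\|Q\alpha\|^2 .$$
Finally $\|Q\alpha\|^2=(\alpha,d\omega)=(\delta\alpha,\omega)$, and the Cauchy–Schwarz inequality concludes the proof. ∎

## 4. The inequalities in Theorems B and C

### 4.1 The auxiliary functions

Put $\Phi(r)=\kappa\int_0^rt$. We will use
$$c'=-ks,\qquad t'=1+kt^2,\qquad k+a\kappa=\kappa,\qquad \kappa+k=(2-a)\kappa .$$
Equation (6) can be written as
$$(Jw')'=-\Lambda Jw,\qquad J=s^{p-1}e^{-(2-a)\Phi}.$$
So $\Lambda(R)$ is the first Dirichlet eigenvalue of the ball of radius $R$ in the $p$-dimensional space form of curvature $k$, with the smooth radial weight $e^{-(2-a)\Phi}$. For $p=1$ this ball is the interval $(-R,R)$.

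In particular $\Lambda(R)$ is positive and continuous in $R$. The eigenfunction $w$ is smooth and even in $r$, and we take it positive on $[0,R)$. Integrating the equation shows that $w'<0$ on $(0,R]$.

Define
$$\lambda=p\kappa+\Lambda(R),\qquad y=\kappa tw-w',\qquad \sigma(r)=e^{a\Phi(r)}\int_r^Re^{-a\Phi}\,wy,\qquad \rho=w^2-a\sigma .$$
The function $y$ is odd, so $\sigma$ is smooth and even. By construction,
$$\sigma'=a\kappa t\sigma-wy=ww'-\kappa t\rho. \tag{12}$$

**Lemma 2.** *We have $\lambda>0$, and the following hold on $(0,R)$.*

1. *$(cs^{p-1}y)'=\lambda cs^{p-1}w$ and $py\ge\lambda tw>0$.*
2. *$\sigma\ge0$, $\rho\ge0$ and $\sigma'\le0$. If $\kappa\ge0$, then $\sigma\ge w^2/2$.*
3. *The functions $\tau_1=w'^2-\sigma''-\rho\kappa^2t^2$ and $\tau_2=-\sigma'/t$ satisfy*
$$\tau_1+(p-1)\tau_2=\lambda w^2-ap\kappa\sigma,\qquad p\tau_2\ge\lambda w^2-ap\kappa\sigma .$$

*Proof.* 1. By (6),
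$$y'=\kappa(1+kt^2)w+\Big(\frac{p-1}t-kt\Big)w'+\Lambda w .$$
Hence
$$y'+\Big(\frac{p-1}t-kt\Big)y=\lambda w, \tag{13}$$
which is the stated identity. Since $y(0)=0$,
$$(cs^{p-1}y)(r)=\lambda\int_0^rcs^{p-1}w .$$
At $r=R$ the left side is positive, because $y(R)=-w'(R)>0$. Thus $\lambda>0$. Since $w$ is decreasing, the integral is at least $w(r)s(r)^p/p$. This gives $py\ge\lambda tw$.

2. Since $wy\ge0$, we have $\sigma\ge0$. By (12),
$$\rho'=(2-a)ww'+a\kappa t\rho .$$
As $a\le2$, the function $e^{-a\Phi}\rho$ is nonincreasing. It vanishes at $R$, so $\rho\ge0$.

If $\kappa\le0$, the first expression in (12) gives $\sigma'\le0$. If $\kappa\ge0$, the second gives $\sigma'\le ww'\le0$. In that case, integrating from $r$ to $R$ gives $\sigma\ge w^2/2$.

3. Differentiate the first expression in (12) and use (13):
$$\begin{aligned}\sigma''+\frac{p-1}t\sigma'&=a\kappa(p+kt^2)\sigma+a\kappa t\,(a\kappa t\sigma-wy)-w'y-w(\lambda w+kty)\\&=ap\kappa\sigma+a\kappa^2t^2\sigma-y(w'+\kappa tw)-\lambda w^2\\&=ap\kappa\sigma-\rho\kappa^2t^2+w'^2-\lambda w^2 .\end{aligned}$$
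This is the stated equality. For the inequality, (12) and part 1 give
$$p\tau_2+ap\kappa\sigma=\frac{pwy}t\ge\lambda w^2. \qquad ∎$$

### 4.2 Proof of the inequalities in Theorem B

Let $r$ be the distance to $o$. By the Hessian comparison theorem,
$$\operatorname{Hess}r\ge\frac1{t(r)}(g-dr\otimes dr)\quad\text{on }M\setminus\{o\}. \tag{14}$$
This is the only use of the sectional curvature bound.

Assume first that $r<R$ on $M$. Apply Theorem A(i) with $\mathbf b=\mathbf n$ and
$$w=w(r),\qquad\sigma=\sigma(r),\qquad Z=d(\Phi(r))=\kappa t\,dr .$$
These are smooth, also at $o$, because $w,\sigma,\Phi$ are even. Condition (2) follows from (12) and Lemma 2. The boundary hypothesis holds because $\sigma\ge0$ and $M$ is $p$-convex.

Let $T=dw\otimes dw-\operatorname{Hess}\sigma-\rho Z\otimes Z$. Since $\sigma'\le0$, (14) gives
$$T=\tau_1\,dr\otimes dr-\sigma'\operatorname{Hess}r\ \ge\ \tau_1\,dr\otimes dr+\tau_2\,(g-dr\otimes dr).$$
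A sum of $p$ eigenvalues of the right side equals either $\tau_1+(p-1)\tau_2$ or $p\tau_2$. By Lemma 2, $T^{(p)}\ge\lambda w^2-ap\kappa\sigma$. Therefore
$$B\ge\lambda+\frac\sigma{w^2}(\mathcal R_N-ap\kappa)\ge\lambda>0$$
away from $o$, and on all of $M$ by continuity. Theorem A now gives (7). For $\kappa\ge0$ we have $\sigma/w^2\ge\frac12$, which gives the second assertion.

If only $r\le R$ on $M$, use the auxiliary functions for a slightly larger radius $R'$. Inequality (14) is unchanged, and we let $R'\downarrow R$. ∎

### 4.3 Proof of (8)

Let $r$ be the distance to the affine subspace. As above, we may assume $r<R$ on $M$. Let $w$ be the eigenfunction of (6) with $\kappa=k=0$ and with $q$ in place of $p$, and put $\lambda=\gamma_q/R^2$. By (6) and part 1 of Lemma 2,
$$-w''-(q-1)\frac{w'}r=\lambda w,\qquad -q\,\frac{w'}r\ge\lambda w>0 .$$
The eigenvalues of $-\operatorname{Hess}(w(r))$ are $-w''$ once, $-w'/r$ with multiplicity $n-p+q-1$, and $0$ with multiplicity $p-q$. Any $p$ of them include at least $q$ of the first two kinds, so their sum is at least $\lambda w$. Inequality (8) now follows from (5). ∎

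## 5. Optimality

### 5.1 The bound (7)

We construct convex domains that collapse to a $p$-dimensional ball.

**The weight.** Work in the space form of curvature $k$, where $W=p(n-p)k$. Let $r$ be the distance to a point $o$, and put
$$V=-(N-n)\log c(r)\quad\text{if }N\ne\infty,\qquad V=\kappa r^2/2\quad\text{if }N=\infty .$$
For finite $N$, the identity $\operatorname{Hess}c(r)=-kc(r)g$ gives $\mathcal R_N=p(N-p)k$. So in all cases $\mathcal R_N=ap\kappa$.

**The domains.** Use projective coordinates $X=(x,z)\in\mathbb R^p\times\mathbb R^{n-p}$ centred at $o$. In these coordinates $|X|=t(r)$, geodesics are straight lines, and
$$g=\frac{|dX|^2}{1+k|X|^2}-\frac{k\langle X,dX\rangle^2}{(1+k|X|^2)^2}.$$
Fix $0<R'<R''<R$. Choose a smooth convex radial function $\chi\ge0$ on $\mathbb R^p$ that vanishes for $|x|\le t(R')$ and equals $1$ for $|x|=t(R'')$. Set
$$M_\varepsilon=\{(x,z):\ \chi(x)+|z|^2/\varepsilon^2\le1\}.$$
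For small $\varepsilon$ this is a smooth geodesically convex domain in $\mathbb B(o,R)$.

**A simpler metric.** Define $u=u(x)$ by $t(u)=|x|$. Let $g_p$ and $\mathrm{vol}_p$ be the metric and volume form of $\{z=0\}$. Put
$$g_0=g_p+c(u)^2|dz|^2,\qquad V_0(x,z)=V(x,0).$$
On $M_\varepsilon$ we have $g=(1+O(\varepsilon))g_0$ and $V=V_0+O(\varepsilon)$. By (F5),
$$\lambda_p(M_\varepsilon,g,V)=(1+O(\varepsilon))\,\lambda_p(M_\varepsilon,g_0,V_0).$$
For finite $N$ we have $\Phi=-(N-p+1)\log c$. Hence, for every $N$, the weighted measure of $(g_0,V_0)$ is
$$e^{-V_0}c(u)^{n-p}\,\mathrm{vol}_p\,dz=e^{-a\Phi(u)}\,\mathrm{vol}_p\,dz .$$

**The test form.** Let $w,y,\lambda$ be as in Section 4.1, for the radius $R'$. Put $f=cw$ on $[0,R']$ and $f=0$ beyond, and set $\beta=f(u)\,\mathrm{vol}_p$.

This form is Lipschitz and closed. It is exact because $M_\varepsilon$ is contractible. Where its support meets $\partial M_\varepsilon$, the $g_0$-normal points in the $z$ directions, so $\iota_\nu\beta=0$.

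Let $\delta_0$ be the codifferential of $(g_0,V_0)$. Integration by parts on the slices $z=\mathrm{const}$ gives
$$\delta_0\beta=-(f'-a\kappa tf)\,\iota_{\nabla u}\mathrm{vol}_p .$$
On $[0,R']$ we have $f'-a\kappa tf=c(w'-ktw-a\kappa tw)=-cy$. By part 1 of Lemma 2,
$$\int_0^{R'}(cy)^2e^{-a\Phi}s^{p-1}=-\int_0^{R'}(e^{-a\Phi}f)'\,cs^{p-1}y=\lambda\int_0^{R'}f^2e^{-a\Phi}s^{p-1}.$$
So the Rayleigh quotient of $\beta$ equals $\lambda=p\kappa+\Lambda(R')$. It follows that
$$\limsup_{\varepsilon\to0}\lambda_p(M_\varepsilon,g,V)\le p\kappa+\Lambda(R').$$
Letting $R'\uparrow R$ completes the proof of Theorem B. ∎

### 5.2 The constants in Theorem C

Take $k=0$ and $V=0$ in the construction above, so that $g=g_0$. Replace the $p$-dimensional ball by $\mathbb B^q_{R'}\times\mathbb B^{p-q}_\ell$. Let $f$ be the first Dirichlet eigenfunction of this product, extended by zero. Let $\chi$ be a sum of two convex radial functions as above, one for each factor.

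For small $\varepsilon$, the domain $M_\varepsilon$ is convex and lies within distance $R$ of a $(p-q)$-dimensional subspace. The test form $f\,dx_1\wedge\dots\wedge dx_p$ gives
$$\lambda_p(M_\varepsilon)\le\frac{\gamma_q}{R'^2}+\frac{\gamma_{p-q}}{\ell^2},$$
where the last term is absent if $q=p$. Letting $\ell\to\infty$ and $R'\uparrow R$ shows that $\gamma_q$ is optimal.

Now suppose that (8) holds for $q=p$ with a coefficient $\theta>0$ in place of $\frac12$. Apply it to the examples of Section 5.1 with $N=\infty$ and $\kappa>0$. This gives
$$\theta p\kappa+\gamma_p/R^2\le p\kappa+\Lambda(R).$$
The substitution $w=e^{\kappa r^2/4}v$ shows that $p\kappa+\Lambda(R)$ is the first Dirichlet eigenvalue of
$$-\sum_{i=1}^p\partial_i^2+\frac{p\kappa}2+\frac{\kappa^2|x|^2}4\qquad\text{on }\mathbb B^p_R .$$
This eigenvalue is at most $\gamma_p/R^2+p\kappa/2+\kappa^2R^2/4$. Letting $\kappa\downarrow0$ gives $\theta\le\frac12$. This completes the proof of Theorem C. ∎

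### 5.3 The factors in (4)

Let $N\le-1$ or $N\ge n$, with $N\ne p$, and let $\kappa>0$. Suppose the first inequality of (4) holds for $\mathbf b=\mathbf n$ with a factor $a'$ in place of $a$. The examples of Section 5.1 then give
$$ap\kappa/a'\le p\kappa+\Lambda(R)$$
for every admissible $R$. To conclude that $a'\ge a$, it suffices to show that $\inf_R\Lambda(R)=0$.

Let $R_*=\pi/(2\sqrt k)$ if $k>0$, and $R_*=\infty$ otherwise. For finite $N$ we have $J=s^{p-1}c^{N-p+2}$. If $n\le N<\infty$, then $J$ vanishes at $R_*$ to order at least $2$. If $N\le-1$ or $N=\infty$, then $R_*=\infty$ and $J$ is bounded. In each case $\int_{r_0}^{R_*}J^{-1}=\infty$ for any fixed $r_0\in(0,R_*)$.

Consider the test function equal to $1$ on $[0,r_0]$ and to $\int_r^RJ^{-1}\big/\int_{r_0}^RJ^{-1}$ on $[r_0,R]$. Its energy is $\big(\int_{r_0}^RJ^{-1}\big)^{-1}$, and its squared norm is at least $\int_0^{r_0}J$. Hence $\Lambda(R)\to0$ as $R\uparrow R_*$.

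For the second inequality of (4), take the unit sphere $S^n\subset\mathbb R^{n+1}$ with $V=0$, so that $\mathcal R_{p-1}=p(n-p)$. The restriction of $dx_0\wedge\dots\wedge dx_p$ to $S^n$ is an exact eigenform with eigenvalue $(p+1)(n-p)$ [GM]. It gives equality. ∎
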